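\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\stab}{\mathrm{STAB}}
\newcommand{\qstab}{\mathrm{QSTAB}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calR}{\mathcal R}

\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title{Compact extended formulations for perfect graphs\\ without long holes or without long antiholes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yannakakis asked whether stable set polytopes of perfect graphs have extended formulations of polynomial size. We show that they do when the graph has no long hole or has no long antihole, where long means at least five vertices. The same holds when the vertex set is split into a bounded number of parts of either kind. The formulations can be written down in polynomial time. This covers all strongly perfect graphs and all strict quasi-parity graphs. For graphs without long holes we do not need perfection at all. Our main tool is a general procedure that turns containers for potential maximal cliques into an exact formulation. For perfectly orderable graphs with $n$ vertices and $m$ edges, we also give a direct formulation with $2n+2m$ inequalities. The question for arbitrary perfect graphs remains open.
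\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{extended formulation} of a polytope $P$ is a linear system whose solution set projects onto $P$. Its \emph{size} is its number of inequalities. One of the oldest questions on this notion, due to Yannakakis~\cite{Yan}, is whether the stable set polytope of every perfect graph has an extended formulation of polynomial size.

Yannakakis obtained size $n^{O(\log n)}$ from a deterministic communication protocol for the clique versus stable set problem. His protocol works in every graph, and in that generality the bound is optimal~\cite{Goos,Pab}. Any improvement must therefore use the structure of the graph. Polynomial bounds are known for comparability graphs~\cite{Yan} and for claw-free perfect graphs~\cite{FFGT}. Further bounds come from graph decompositions~\cite{CGP,HL}. For graphs with polynomially many potential maximal cliques, such as weakly chordal graphs, a polynomial bound follows by combining dynamic programming~\cite{BT,FV} with a theorem of Martin, Rardin and Campbell~\cite{MRC}. To the best of our knowledge, the question was open even for perfectly orderable graphs, which Chv\'atal~\cite{Chv84} introduced as a common generalization of chordal and comparability graphs.

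It also matters whether a small formulation can be found. Aprile and Faenza~\cite{AF} showed how to write down formulations arising from deterministic protocols in time polynomial in their size, and in particular how to construct one of size $n^{O(\log n)}$ for perfect graphs. One of their constructions decomposes the graph along a tree of induced subgraphs. To reach polynomial size, we let different branches of the decomposition share subgraphs. The difficulty is then to show that only few distinct subgraphs are needed.

We build on the work of Abrishami, Chudnovsky, Pilipczuk, Rz\k{a}\.zewski and Thomass\'e~\cite{ACPRT}, who gave a polynomial-time algorithm for the maximum weight stable set problem in graphs with no long hole. These graphs can have exponentially many potential maximal cliques, and the algorithm replaces them with polynomially many supersets, called \emph{containers}. It does not directly give a linear formulation. The subproblems cut out by successive containers need not be nested, and the algorithm deals with this by gluing pieces of stored solutions and breaking ties lexicographically. Nor does polynomial-time solvability alone imply a small formulation, as the matching polytope shows~\cite{Rot}.

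\smallskip

\noindent{\bf Our results.} We first prove that, in any graph, a family $\calA$ of containers can be converted efficiently into an exact formulation of the stable set polytope, of size polynomial in $n$ and $|\calA|$ (Theorem~\ref{thm:general}). With the containers of~\cite{ACPRT}, this gives polynomial-size formulations for all graphs with no long hole, perfect or not, and for all perfect graphs with no long antihole (Theorem~\ref{thm:holefree}). We then combine the two cases: a perfect graph partitioned into $k$ parts, each with no long hole or with no long antihole, has a formulation of size $n^{O(k)}$ (Theorem~\ref{thm:mixed}). Hence Yannakakis' question has a positive answer for strongly perfect graphs, for strict quasi-parity graphs, and for perfect graphs in which no vertex lies on both a long hole and a long antihole. All these constructions are output-efficient. The polynomials involved have large degree, but for perfectly orderable graphs a direct argument gives size linear in that of the graph (Theorem~\ref{thm:order}). Finally, we interpret our construction as an unambiguous protocol. We do not settle the question for all perfect graphs.

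\section{Preliminaries}\label{sec:prelim}

{\bf Graphs.} Let $G=(V,E)$ be a graph with $n$ vertices, and let $\bar G$ be its complement. For $X\subseteq V$, the set of vertices outside $X$ with a neighbour in $X$ is $N(X)$, and $N[X]=X\cup N(X)$. A set $X$ is \emph{connected} if it is non-empty and $G[X]$ is connected. The \emph{components} of $X$ are its maximal connected subsets. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. A \emph{long hole} is an induced cycle with at least five vertices, and a \emph{long antihole} is a long hole of $\bar G$.

\medskip

\noindent{\bf Stable set polytope and clique relaxation.} The polytope $\stab(G)$ is the convex hull of the characteristic vectors $\chi^J$ of the stable sets $J$ of $G$. For $c\in\R^V_+$, let $\alpha_c(X)$ be the maximum weight of a stable set contained in $X$. A vector $x\ge0$ belongs to $\stab(G)$ if and only if $c^\top x\le\alpha_c(V)$ for all $c\ge0$. The clique relaxation is
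\[
\qstab(G)=\{x\in\R^V_+:\ x(K)\le 1\text{ for every clique }K\}.
\]
It equals $\stab(G)$ exactly when $G$ is perfect~\cite{Chv75}, and complements of perfect graphs are perfect. An extended formulation \emph{for the pair} $(\stab(G),\qstab(G))$ is an extended formulation of some polytope lying between the two. We use the following consequence of linear programming duality.

\begin{lem}[\cite{AF}]\label{lem:complement}
An extended formulation for $(\stab(\bar G),\qstab(\bar G))$ can be converted efficiently into one for $(\stab(G),\qstab(G))$, with encoding length linear in that of the input.
\end{lem}

\noindent{\bf Potential maximal cliques and containers.} A \emph{minimal triangulation} of $G$ is an edge-minimal chordal graph on $V$ that contains $G$. A \emph{potential maximal clique} of $G$ is a maximal clique of some minimal triangulation.

\begin{lem}[\cite{BT}]\label{lem:pmc}
Let $\Omega$ be a potential maximal clique. No component $C$ of $V\setminus\Omega$ has $N(C)=\Omega$. For any two non-adjacent vertices of $\Omega$, some component $C$ of $V\setminus\Omega$ has both of them in $N(C)$.
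\end{lem}

A family $\calA$ of subsets of $V$ is a \emph{container family} if, for every potential maximal clique $\Omega$ and every stable set $J$ disjoint from $\Omega$, some $A\in\calA$ satisfies $\Omega\subseteq A$ and $A\cap J=\emptyset$. The following is the case $k=1$ of the container theorem of~\cite{ACPRT}, which is stated there for $k$-colourable induced subgraphs and for a larger class of graphs.

\begin{thm}[\cite{ACPRT}]\label{thm:containers}
Given a graph with no long hole, one can compute in polynomial time a container family of polynomial size.
\end{thm}

\section{A general approach}\label{sec:general}

We begin informally. To describe the stable sets inside a set $D$, one would like to delete a container and recurse on the components that remain. If this is done repeatedly, a subproblem depends on all containers used so far, and there are too many subproblems. If the earlier containers are simply forgotten, a subproblem may no longer lie inside its parent. We avoid both problems by enlarging each component to a set that is determined by the last container and a few vertices, and that is still a proper subset of $D$. The enlarged sets are bounded by minimal separators. This lets us choose the next potential maximal clique inside them.

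We now fix the object we want to build. A \emph{decomposition system} for $G$ consists of:
\begin{itemize}
\item a family $\calF$ of non-empty subsets of $V$, containing $V$ and all singletons;
\item for each $X\in\calF$ with $|X|\ge2$, a set $\calR(X)$ of \emph{rules}. A rule of $X$ is a collection of pairwise anticomplete members of $\calF$, each a proper subset of $X$.
\end{itemize}
Rules of different sets are regarded as distinct. A rule \emph{covers} $J$ if $J$ is contained in the union of its members. The system is \emph{complete} if, for every $X\in\calF$ with $|X|\ge2$, every non-empty stable set $J\subseteq X$ is covered by a rule of $X$. Its \emph{size} is $|\calF|$ plus the number of rules.

In a complete system, every non-empty stable set $J$ has a \emph{derivation tree}. Its root is $V$. At a node $X$ with $|X|\ge2$ we apply a rule covering $J\cap X$, and the children of $X$ are the members of that rule which meet $J$. The leaves are the singletons of $J$, and no set occurs twice.

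Introduce a variable $\lambda_\rho$ for each rule $\rho$. Write $\ell(V)=1$, and $\ell(X)=\sum_{\rho\ni X}\lambda_\rho$ for $X\in\calF\setminus\{V\}$. Consider the system
\begin{equation}\label{eq:flow}
\sum_{\rho\in\calR(X)}\lambda_\rho\le\ell(X)\quad(|X|\ge2),\qquad
x_v\le\ell(\{v\})\quad(v\in V),\qquad x,\lambda\ge0,
\end{equation}
and, with a variable $y_X$ for each $X\in\calF$, the system
\begin{equation}\label{eq:potential}
\sum_{Y\in\rho}y_Y\le y_X\quad(\rho\in\calR(X)),\qquad
y_{\{v\}}=x_v\ge0\quad(v\in V),\qquad y_V\le1.
\end{equation}
The next lemma is the usual passage from dynamic programs to linear programs~\cite{MRC}. We include its proof because we use it again later.

\begin{lem}\label{lem:ef}
For a complete decomposition system, \eqref{eq:flow} is an extended formulation of $\stab(G)$, and \eqref{eq:potential} is an extended formulation of $\qstab(\bar G)$.
\end{lem}

\begin{proof}
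Let $J$ be stable. Set $\lambda_\rho=1$ for the rules applied in a derivation tree of $J$ (none if $J=\emptyset$), and $\lambda_\rho=0$ otherwise. Then $(\chi^J,\lambda)$ satisfies~\eqref{eq:flow}. Conversely, let $(x,\lambda)$ satisfy~\eqref{eq:flow}, and let $c\ge0$. Every rule $\rho$ of $X$ has $\sum_{Y\in\rho}\alpha_c(Y)\le\alpha_c(X)$. Therefore
\[
\sum_{X\in\calF}\alpha_c(X)\ell(X)
=\alpha_c(V)\ell(V)+\sum_\rho\lambda_\rho\sum_{Y\in\rho}\alpha_c(Y)
\le\alpha_c(V)\ell(V)+\sum_{|X|\ge2}\alpha_c(X)\ell(X).
\]
Cancelling the terms with $|X|\ge2$ gives
\begin{equation}\label{eq:sound}
c^\top x\le\sum_{v\in V}c_v\,\ell(\{v\})\le\alpha_c(V)\,\ell(V).
\end{equation}
Hence $x\in\stab(G)$. Note that~\eqref{eq:sound} also holds if $\ell(V)$ is set to any other non-negative value.

If $x\in\qstab(\bar G)$, then $y_X=\alpha_x(X)$ satisfies~\eqref{eq:potential}. If $(x,y)$ satisfies~\eqref{eq:potential}, then completeness and induction on $|X|$ give $y_X\ge0$ and $x(J)\le y_X$ for every stable $J\subseteq X$. Taking $X=V$ shows that $x\in\qstab(\bar G)$.
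\end{proof}

We can now state the main theorem of this section.

\begin{thm}\label{thm:general}
Given a graph $G$ and a container family $\calA$, one can construct a complete decomposition system for $G$ of size $O(n^5|\calA|^2)$, in time polynomial in $n$ and $|\calA|$. Hence one can construct extended formulations of $\stab(G)$ and of $\qstab(\bar G)$ within the same bounds.
\end{thm}

Call $D$ a \emph{block} if it is a component of $V\setminus N[X]$ for some connected set $X$. In this case the component $R$ of $V\setminus N[D]$ that contains $X$ satisfies $N(R)=N(D)$. For each block $D$ we fix such a component $R$ and call it the \emph{outside} of $D$. We need two lemmas. The first is a form of a standard fact on minimal triangulations~\cite{FV,LVV}.

\begin{lem}\label{lem:bag}
Let $D$ be a block, or let $D=V$ be connected, and let $J\subseteq D$ be stable. There is a potential maximal clique $\Omega$ with $N(D)\subseteq\Omega\subseteq N[D]$ such that $\Omega\subseteq N[v]$ for every $v\in\Omega\cap J$.
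\end{lem}

\begin{proof}
Obtain $H_0$ from $G$ by turning both $V\setminus D$ and $N[D]\setminus J$ into cliques. The vertices of $J$ are simplicial in $H_0$. The rest of $H_0$ consists of two cliques glued along $N(D)$. So $H_0$ is chordal, and it contains a minimal triangulation $H$ of $G$. The graph $H$ has no new edge incident to $J$, and no edge between $D$ and $V\setminus N[D]$.

The set $N(D)$ is a clique of $H$. Indeed, two non-adjacent vertices of $N(D)$ would be joined by an induced path through $D$ and by another through the outside of $D$, and these would form an induced cycle of length at least four.

Choose $d\in D$ with as many $H$-neighbours in $N(D)$ as possible. Suppose that $d$ misses $s\in N(D)$, and take an induced path of $H$ from $d$ to $s$ with interior in $D$. By chordality, every neighbour of $d$ in $N(D)$ is adjacent to the whole path. The vertex preceding $s$ then contradicts the choice of $d$. Hence $N(D)\cup\{d\}$ is a clique of $H$, and any maximal clique $\Omega$ of $H$ containing it has the required properties.
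\end{proof}

The second lemma describes the enlargement. Let $D$ be a block with outside $R$, and let $C\subseteq D$ be connected. Define
\begin{align*}
B_C&=\text{the component of }V\setminus N[C]\text{ containing }R,\\
C^+&=\text{the component of }V\setminus N[B_C]\text{ containing }C.
\end{align*}

\begin{lem}\label{lem:hull}
Let $C,C'$ be connected subsets of a block $D$.
\begin{enumerate}
\item We have $C^+\subseteq D$, and the inclusion is proper if $N(D)\not\subseteq N(C)$.
\item If $C$ and $C'$ are anticomplete, then $C^+$ and $C'^+$ are anticomplete, or one contains the other.
\end{enumerate}
\end{lem}

\begin{proof}
We have $N(D)=N(R)\subseteq N[B_C]$. So the connected set $C^+$ avoids $N(D)$, and therefore lies in $D$. Suppose that $s\in N(D)\setminus N(C)$. Since $s$ has a neighbour in $R$, it belongs to $B_C$. It also has a neighbour in $D$, which lies in $N[B_C]$ and hence not in $C^+$. This proves the first statement.

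For the second, note that $N(B_C)\subseteq N(C)$, so $C'$ avoids $N(B_C)$. Thus $C'$ either lies in $B_C$ or avoids $N[B_C]$. Assume the latter. Then $B_C$ is connected, contains $R$ and avoids $N[C']$, so $B_C\subseteq B_{C'}$. It follows that $C'^+$ avoids $N[B_C]$. Hence $C'^+$ lies in one component of $V\setminus N[B_C]$, which is either $C^+$ or anticomplete to $C^+$.

By symmetry, the only remaining case is that $C'\subseteq B_C$ and $C\subseteq B_{C'}$. Then $C^+$ avoids $N[B_C]\supseteq N[C']$. As $C^+$ is connected and contains $C$, we get $C^+\subseteq B_{C'}$. Finally, $B_{C'}$ is anticomplete to $C'^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Define three families of connected sets:
\begin{itemize}
\item $\calC$ consists of the singletons and of the components of $V\setminus A$, for $A\in\calA$;
\item $\calB_1$ consists of the components of $V\setminus N[C]$, for $C\in\calC$;
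\item $\calB_2$ consists of the components of $V\setminus N[B]$, for $B\in\calB_1$.
\end{itemize}
Let $\calF$ consist of $V$, the singletons, and the members of $\calB_1\cup\calB_2$. The latter are all blocks.

\smallskip

\noindent\emph{The rules.} If $V$ is not connected, its components belong to $\calB_1$, and they form the only rule of $V$. Every connected $D\in\calF$ with $|D|\ge2$ receives the following rules.
\begin{enumerate}
\item[(R1)] For each $v\in D$ with $N(D)\subseteq N(v)$: the set $\{v\}$ and the components of $D\setminus N[v]$.
\item[(R2)] For each $B\in\calB_1$ with $N(D)\subseteq N(B)$ and $N(B)\cap D\ne\emptyset$: the components of $D\setminus N(B)$.
\item[(R3)] If $N(D)\ne\emptyset$, for each $A\in\calA$ such that $N(D)\subseteq A$ and no component $C$ of $D\setminus A$ has $N(D)\subseteq N(C)$: the inclusion-wise maximal sets among the $C^+$, where $C$ ranges over the components of $D\setminus A$.
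\end{enumerate}
We check that these are rules. If $N(D)\subseteq Z$, then every component of $D\setminus Z$ is a component of $V\setminus Z$. So the components in (R1) belong to $\calB_1$. Those in (R2) are components of $V\setminus N(B)$, so each is $B$ or belongs to $\calB_2$. In both cases we get pairwise anticomplete proper subsets of $D$. In (R3), each $C$ belongs to $\calC$, so $B_C\in\calB_1$ and $C^+\in\calB_2$. By Lemma~\ref{lem:hull}, the maximal sets $C^+$ are pairwise anticomplete proper subsets of $D$.

\smallskip

\noindent\emph{Completeness.} Let $D\in\calF$ be connected with $|D|\ge2$, and let $J\subseteq D$ be a non-empty stable set. Take $\Omega$ from Lemma~\ref{lem:bag}. If $\Omega$ contains some $v\in J$, then $N(D)\subseteq N(v)$, and rule (R1) for $v$ covers $J$.

Otherwise, choose $A\in\calA$ with $\Omega\subseteq A$ and $A\cap J=\emptyset$. Then $N(D)\subseteq A$ and $J\subseteq D\setminus A$. Suppose that no component $C$ of $D\setminus A$ has $N(D)\subseteq N(C)$. Since there is at least one component, $N(D)\ne\emptyset$. Rule (R3) for $A$ then covers $D\setminus A$, and hence $J$.

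We are left with the case that some component $C$ of $D\setminus A$ has $N(D)\subseteq N(C)$. Let $D'$ be the component of $V\setminus\Omega$ containing $C$. Since $N(D)\subseteq\Omega$, we have $N(D)\subseteq N(D')$. By Lemma~\ref{lem:pmc} there is a vertex $u\in\Omega\setminus N(D')$. Then $u\notin N[C]$ and $u\notin N(D)$, so $u\in D$. Let $B\in\calB_1$ be the component of $V\setminus N[C]$ containing $u$.

We claim that $N(D)\subseteq N(B)$. Let $s\in N(D)$. As $s\in N(C)$, it is not in $B$, so it is enough to find a neighbour of $s$ in $B$. If $s$ is adjacent to $u$, we are done. Otherwise Lemma~\ref{lem:pmc} gives a component $D''$ of $V\setminus\Omega$ with $s,u\in N(D'')$. Since $u\notin N(D')$, we have $D''\ne D'$. The set $D''\cup\{u\}$ is then connected and avoids $N[C]$, so it lies in $B$. This proves the claim.

The connected set $D$ meets $B$ and is not contained in it, so $N(B)\cap D\ne\emptyset$. Thus $B$ defines a rule of type (R2). This rule covers $J$, because $N(B)\subseteq N(C)\subseteq A$ and $A\cap J=\emptyset$.

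\smallskip

\noindent\emph{Size and time.} We may assume $\calA\ne\emptyset$, by adding $V$ to it. Then $|\calC|=O(n|\calA|)$, $|\calB_1|=O(n^2|\calA|)$ and $|\calF|=O(n^3|\calA|)$. Each set has $O(n^2|\calA|)$ rules. All sets and rules are obtained by computing neighbourhoods and components. Lemma~\ref{lem:ef} gives the formulations.
\end{proof}

We remark that potential maximal cliques appear only in the proof of completeness, and are never computed. The system does not depend on any weights. It also gives a simple algorithm from containers: evaluate $\alpha_c(X)=\max_{\rho\in\calR(X)}\sum_{Y\in\rho}\alpha_c(Y)$ in order of increasing $|X|$. No tie-breaking is needed.

\subsection{Applications}

{\bf Graphs without long holes.} Theorems~\ref{thm:containers} and~\ref{thm:general} give our main result.

\begin{thm}\label{thm:holefree}
Given a graph $G$ with no long hole, one can construct in polynomial time extended formulations of $\stab(G)$ and of $\qstab(\bar G)$, both of polynomial size. In particular, if $G$ is perfect and has no long hole or has no long antihole, a polynomial-size extended formulation of $\stab(G)$ can be constructed in polynomial time.
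\end{thm}

For a perfect graph with no long antihole, apply the first statement to $\bar G$ and use $\stab(G)=\qstab(G)$.

A graph is \emph{strongly perfect} if every induced subgraph has a stable set meeting all its maximal cliques~\cite{BD}. It is \emph{strict quasi-parity} if every non-complete induced subgraph has an \emph{even pair}, that is, two non-adjacent vertices joined only by induced paths of even length~\cite{Mey}. Graphs of both kinds are perfect, and perfectly orderable graphs are strongly perfect~\cite{Chv84}.

\begin{cor}
If $G$ or $\bar G$ is strongly perfect or strict quasi-parity, a polynomial-size extended formulation of $\stab(G)$ can be constructed in polynomial time.
\end{cor}

\begin{proof}
It suffices to check that a long antihole belongs to neither class. Number its vertices cyclically so that the non-adjacent pairs are $v_iv_{i+1}$. The path $v_i,v_{i+2},v_{i-1},v_{i+1}$ is induced and has length three, so there is no even pair. Every stable set is contained in some $\{v_i,v_{i+1}\}$, and this pair misses any maximal clique containing $v_{i-1}$ and $v_{i+2}$.
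\end{proof}

\noindent{\bf Graphs with both holes and antiholes.} Let $V=V_1\cup V_2$ be a partition. For a clique $K$ and a stable set $J$, the slack $1-|K\cap J|$ is the product of the corresponding slacks in $G[V_1]$ and $G[V_2]$. By Yannakakis' factorization theorem~\cite{Yan}, small formulations for the two parts therefore imply the existence of a small one for $G$. The next lemma makes this constructive when one part has a decomposition system.

\begin{lem}\label{lem:product}
Suppose we are given a complete decomposition system of size $t$ for $G[V_1]$, and an extended formulation of encoding length $\sigma$ for $(\stab(G[V_2]),\qstab(G[V_2]))$. Then we can construct an extended formulation for $(\stab(G),\qstab(G))$ with encoding length $\sigma\cdot(nt)^{O(1)}$, in time polynomial in this bound.
\end{lem}

\begin{proof}
Let $Q$ be the polytope described by the given formulation. Homogenizing the formulation gives one for the cone $\hat Q=\{(\mu,\mu q):\mu\ge0,\ q\in Q\}$. Introduce a vector $w_\rho\in\hat Q$ for each rule $\rho$, and a vector $w_v\in\hat Q$ for each $v\in V_1$. Write $L(V_1)=(1,x|_{V_2})$, and $L(X)=\sum_{\rho\ni X}w_\rho$ for the other sets $X$ of the system. Impose
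\[
L(V_1)\in\hat Q,\qquad
L(X)-\sum_{\rho\in\calR(X)}w_\rho\in\hat Q\quad(|X|\ge2),\qquad
L(\{v\})-w_v\in\hat Q\quad(v\in V_1).
\]
Also require that the first coordinate of $w_v$ equals $x_v$, and that $w_v$ vanishes on the neighbours of $v$ in $V_2$.

Let $J$ be stable. Take a solution $(\chi^{J\cap V_1},\lambda)$ of~\eqref{eq:flow}, and multiply each of its entries by the vector $(1,\chi^{J\cap V_2})$. This gives a solution with $x=\chi^J$.

Conversely, take any solution. Clearly $x\ge0$. Let $K$ be a clique. The linear function $f(\mu,z)=\mu-z(K\cap V_2)$ is non-negative on $\hat Q$. So the numbers $f(w_v)$ and $f(w_\rho)$ satisfy~\eqref{eq:flow}, with $\ell(V_1)=1-x(K\cap V_2)\ge0$. For $v\in K\cap V_1$ we have $f(w_v)=x_v$, since $v$ is adjacent to all of $K\cap V_2$. Applying~\eqref{eq:sound} with $c=\chi^{K\cap V_1}$ gives $x(K\cap V_1)\le1-x(K\cap V_2)$. Hence $x\in\qstab(G)$.
\end{proof}

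\begin{thm}\label{thm:mixed}
Suppose we are given a graph $G$ and a partition of its vertices into $k$ parts, each inducing a graph with no long hole or a graph with no long antihole. Then we can construct an extended formulation for $(\stab(G),\qstab(G))$ of size $n^{O(k)}$ in time $n^{O(k)}$. If $G$ is perfect, it is an extended formulation of $\stab(G)$.
\end{thm}

\begin{proof}
We use induction on $k$. The case $k=1$ is Theorem~\ref{thm:holefree}. Let $V_1$ be a part, and let $V_2$ be the union of the others. If $G[V_1]$ has no long hole, it has a complete system of polynomial size by Theorems~\ref{thm:containers} and~\ref{thm:general}. Apply Lemma~\ref{lem:product} to this system and to the formulation for $G[V_2]$ given by induction. Otherwise do the same in $\bar G$, which satisfies the hypothesis with the same partition, and then use Lemma~\ref{lem:complement}. Each step multiplies the encoding length by $n^{O(1)}$.
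\end{proof}

\begin{cor}
Fix $k$, and let $G$ be perfect. A polynomial-size extended formulation of $\stab(G)$ can be constructed in polynomial time in each of the following cases:
\begin{enumerate}
\item no vertex of $G$ lies on both a long hole and a long antihole;
\item $G$ or $\bar G$ has at most $k$ vertex-disjoint long holes.
\end{enumerate}
\end{cor}

\begin{proof}
A vertex $v$ lies on a long hole if and only if there is an induced path $a,v,c,d$ such that $a$ and $d$ remain connected after deleting $(N[v]\cup N[c])\setminus\{a,d\}$. So such holes can be found in polynomial time. In the first case, take as parts the vertices on no long hole and the remaining vertices. In the second case, remove long holes from $G$ or $\bar G$ until none is left. Each removed hole is even, so it contains no long antihole and can serve as a part. The remaining vertices form the last part. In both cases Theorem~\ref{thm:mixed} applies.
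\end{proof}

\section{Direct derivations}\label{sec:direct}

The formulations above inherit the large exponent of Theorem~\ref{thm:containers}. We now treat an important special case without containers, and obtain a much smaller formulation.

\medskip

\noindent{\bf Perfectly orderable graphs.} A linear order $<$ on $V$ is \emph{perfect} if there is no induced path $a,b,c,d$ with $a<b$ and $d<c$. Graphs with such an order are called \emph{perfectly orderable}, and they are perfect~\cite{Chv84}. Fix a perfect order, and let $N^-(v)$ be the set of neighbours of $v$ that are smaller than $v$. An \emph{anticomponent} of a set is one of its components in $\bar G$. For an edge $uv$ with $u<v$, let
\[
Y_{uv}=\text{the anticomponent of }\{w\in N^-(v):w\le u\}\text{ that contains }u.
\]
Every anticomponent of an initial segment of $N^-(v)$ equals $Y_{wv}$, where $w$ is its largest vertex.

\begin{lem}\label{lem:order}
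Every vertex of $N^-(u)\setminus Y_{uv}$ is adjacent to all vertices of $Y_{uv}$.
\end{lem}

\begin{proof}
Let $p\in N^-(u)\setminus Y_{uv}$. If $p$ is adjacent to $v$, it lies in another anticomponent of $\{w\in N^-(v):w\le u\}$, and the claim holds. So assume that $p$ is not adjacent to $v$, and suppose that it has a non-neighbour in $Y_{uv}$. Take a shortest path $u=a_0,a_1,\dots,a_i$ of $\bar G[Y_{uv}]$ from $u$ to such a non-neighbour. Then $i\ge1$. Set $a_{i+1}=p$ and $a_{i+2}=v$. The sequence $a_0,\dots,a_{i+2}$ is an induced path of $\bar G$.

For $0\le j\le i-1$, the vertices $a_{j+2},a_j,a_{j+3},a_{j+1}$ form an induced path of $G$, in this order. Since the order is perfect, $a_{j+2}<a_j$ implies $a_{j+3}<a_{j+1}$. Now $a_2<a_0$, because $a_2$ is $p$ or lies in $Y_{uv}\setminus\{u\}$. By induction $a_{i+2}<a_i$, that is, $v<a_i$. This contradicts $a_i\in N^-(v)$.
\end{proof}

For $X\subseteq V$, let $M(X)$ consist of the largest vertex of each anticomponent of $X$. The anticomponents of $Y_{uv}\setminus\{u\}$ are anticomponents of an initial segment of $N^-(v)$. So they are the sets $Y_{wv}$ with $w\in M(Y_{uv}\setminus\{u\})$. By Lemma~\ref{lem:order}, the anticomponents of $Y_{uv}\cap N(u)$ are anticomponents of $N^-(u)$. So they are the sets $Y_{wu}$ with $w\in M(Y_{uv}\cap N(u))$.

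\begin{thm}\label{thm:order}
Let $G$ have $n$ vertices, $m$ edges and a perfect order. The following system of $2n+2m$ inequalities, with one variable $y_{uv}$ for each edge, is an extended formulation of $\stab(G)$:
\begin{align}
x_v+\sum_{w\in M(N^-(v))}y_{wv}&\le1&&\forall\,v\in V,\label{eq:top}\\
\sum_{w\in M(Y_{uv}\setminus\{u\})}y_{wv}&\le y_{uv}&&\forall\,uv\in E,\ u<v,\label{eq:skip}\\
x_u+\sum_{w\in M(Y_{uv}\cap N(u))}y_{wu}&\le y_{uv}&&\forall\,uv\in E,\ u<v,\label{eq:take}\\
x&\ge0.\nonumber
\end{align}
Given the order, it can be written down in polynomial time.
\end{thm}

\begin{proof}
Since $G$ is perfect, it suffices to show that the system projects onto $\qstab(G)$. Given $x\in\qstab(G)$, let $y_{uv}$ be the maximum $x$-weight of a clique in $Y_{uv}$. A union of cliques from distinct anticomponents of a set is a clique, so all inequalities hold.

Conversely, let $(x,y)$ be a solution. We show by induction on $|Y_{uv}|$ that $x(K)\le y_{uv}$ for every clique $K\subseteq Y_{uv}$, including the empty one. If $u\notin K$, split $K$ along the anticomponents of $Y_{uv}\setminus\{u\}$ and use~\eqref{eq:skip}. If $u\in K$, split $K\setminus\{u\}$ along the anticomponents of $Y_{uv}\cap N(u)$ and use~\eqref{eq:take}. For an arbitrary clique $K$ with largest vertex $v$, inequality~\eqref{eq:top} now gives $x(K)\le1$.
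\end{proof}

Deciding whether a perfect order exists is NP-complete~\cite{MP}. When no order is given, Theorem~\ref{thm:holefree} still constructs a polynomial-size formulation from the graph alone.

\section{Unambiguous protocols from decomposition systems}

Let $S(G)$ be the matrix with entry $1-|K\cap J|$ for each non-empty clique $K$ and non-empty stable set $J$. A partition of this matrix into $r$ monochromatic rectangles is an unambiguous non-deterministic protocol of complexity $\lceil\log_2r\rceil$. Yannakakis' formulation for comparability graphs comes from such a protocol~\cite{Yan}. Our systems give such protocols as well.

\begin{prop}
If $G$ has a complete decomposition system of size $t$, then $S(G)$ can be partitioned into $O(nt)$ monochromatic rectangles. In particular, if $G$ has no long hole or has no long antihole, then $S(G)$ has an unambiguous protocol of complexity $O(\log n)$.
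\end{prop}

\begin{proof}
The zero entries are partitioned into $n$ rectangles, according to the vertex in $K\cap J$. Fix a derivation tree for each $J$. A clique $K$ meets at most one member of any rule, so the nodes of the tree that meet $K$ form a path starting at the root. This path ends at a leaf if and only if $K\cap J\ne\emptyset$.

For each rule $\rho\in\calR(X)$ and each $Y\in\rho\cup\{\emptyset\}$, define a rectangle as follows. Its rows are the cliques that meet $X$ and for which $Y$ is the member of $\rho$ that they meet, with $Y=\emptyset$ if they meet none. Its columns are the stable sets that avoid $Y$ and whose tree applies $\rho$ at $X$. A pair $(K,J)$ lies in one of the rectangles for $X$ exactly when the path ends at $X$, and then it lies in only one of them. So these rectangles partition the entries equal to one. The last statement follows from Theorems~\ref{thm:containers} and~\ref{thm:general}, since $S(\bar G)$ is the transpose of $S(G)$.
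\end{proof}

For general unambiguous protocols with $r$ rectangles, the construction of~\cite{AF} produces a formulation of size $r^{O(\log r)}$. For the protocols above, Lemma~\ref{lem:ef} avoids this loss.

Decomposition systems alone cannot answer Yannakakis' question in full. A complete system is a $(\max,+)$-circuit for the maximum weight stable set, and such circuits need exponential size for bipartite matching~\cite{JS}. So if $G$ contains both the line graph of $K_{r,r}$ and its complement as induced subgraphs, any complete system for $G$ or $\bar G$ has size exponential in $r$. Theorem~\ref{thm:mixed} can use systems in the graph and in its complement together, but each additional part multiplies the size by a polynomial. We do not know how to avoid this loss for arbitrary perfect graphs.

\end{document}
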